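\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\free}{free}

\title{Restricted online Ramsey games and the depth of\\ unsatisfiable formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the restricted online Ramsey game, which is played on $N=r(m,n)$ vertices. In every round Builder draws an edge and Painter colors it red or blue, until a red $K_m$ or a blue $K_n$ appears. Drawing all $\binom N2$ edges always suffices, and the question is how many of them Builder can save.

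We prove that in the diagonal game she can save $N^{2-o(1)}$ edges, where the best previous bound was $\Omega(N\log N)$. For $m=3$ we prove that she can save a constant fraction of all edges, as conjectured by Gonzalez, He and Zheng. The first result is a case of a general theorem: every unsatisfiable $k$-CNF formula on $M$ variables has a resolution refutation of depth at most $M-\lfloor M e^{-O(\log^3k)}\rfloor$.
\end{abstract}

\section{Introduction}

This paper asks how much of a coloring has to be inspected in order to locate a small pattern which is known to be there. Our main example is the following game on the vertex set $[N]$. In each round, \emph{Builder} draws a new edge and \emph{Painter} immediately colors it red or blue. The game ends when there is a red $K_m$ or a blue $K_n$. Builder wants this to happen early, and Painter wants it to happen late. If $N$ is at least the Ramsey number $r(m,n)$, then the game must end, and its length under optimal play is the \emph{restricted online Ramsey number} $\tilde r(m,n;N)$. This parameter was introduced by Conlon, Fox, Grinshpun and He~\cite{CFGH}.

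We consider the smallest possible board, $N=r(m,n)$. Builder then has no vertex to spare, and she has to draw every edge if she is required to choose her graph in advance. The problem is to estimate her \emph{saving} $\binom N2-\tilde r(m,n;N)$. Since very little is known about colorings which are close to extremal for the diagonal Ramsey numbers, we approach the diagonal game through a much more general one.

\paragraph*{A formal description.}
Let $X$ be a set of $M$ Boolean variables. A \emph{$k$-cover} of $\{0,1\}^X$ is a family $\cC$ of partial assignments, called \emph{certificates}, such that every certificate assigns at most $k$ variables and every full assignment contains a certificate. In each round of the game on $\cC$, Builder picks an unassigned variable and Painter assigns it a value. The game ends when the values assigned so far contain a certificate. We write $D(\cC)$ for the length of the game under optimal play, and call $M-D(\cC)$ the saving.

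Negating the certificates turns a $k$-cover into an unsatisfiable CNF formula with clauses of width at most $k$, and conversely. Thus $D(\cC)$ is the least depth of a decision tree which finds a falsified clause. It is also the least depth of a resolution refutation of the formula (see~\cite{LNNW, Urquhart}). The Ramsey game is the case in which the variables are the edges of $K_N$ and the certificates are the red copies of $K_m$ and the blue copies of $K_n$.

We state our result for arbitrary covers in Subsection~\ref{subsec:general}, its application to the diagonal Ramsey game in Subsection~\ref{subsec:diag}, and our result for triangles in Subsection~\ref{subsec:triangle}.

\subsection{General games}\label{subsec:general}

The \emph{size} of a decision tree for a $k$-cover is quite well understood. Using H\aa stad's switching lemma~\cite{Hastad}, Bonacina and Talebanfard~\cite{BT} showed that $2^{(1-\Omega(1/k))M}$ leaves always suffice. This controls the length of a typical branch, but it says nothing about the longest branch, which is the one Painter follows. To the best of our knowledge, no bound of the form $D(\cC)\le(1-\varepsilon_k)M$ was known for general fixed $k$. We prove such a bound, with a quasi-polynomial dependence on $k$.

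\begin{theorem}\label{thm:general}
There is an absolute constant $K$ such that, for every $k\ge2$, every $k$-cover $\cC$ on $M$ variables satisfies
$$
D(\cC)\le M-\left\lfloor M e^{-K\log^3 k}\right\rfloor .
$$
\end{theorem}

\begin{remark}
The fraction saved must tend to zero at least polynomially in $k$. Indeed, Pudl\'ak and Impagliazzo~\cite{PI} constructed $k$-covers on arbitrarily many variables for which every decision tree has at least $2^{(1-O(k^{-c}))M}$ leaves, where $c>0$ is an absolute constant. The theorem also depends on the alphabet being small; see Section~\ref{sec:open}.
\end{remark}

The difficulty in Theorem~\ref{thm:general} is that Painter sees which variables Builder is postponing, and can tailor his answers to that set. The switching lemma, on the other hand, needs the answers to be independent of it. We overcome this in two steps. First, we find a set containing a $k^{-3}$ fraction of the unassigned variables on which \emph{every} pattern of zeros, ones and unassigned variables occurs in some position which is good for Painter. Inside this set a truly random restriction is available. Outside it we have no control, so we repeat the first step on $L$ nested levels. An encoding argument then shows that the certificates which survive to the last level have width $e^{\Omega(\sqrt L)}$. Hence there is room for only $O(\log^2k)$ levels.

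\subsection{The diagonal game}\label{subsec:diag}

Let $N=r(n,n)$. If Builder may use as many vertices as she likes, then Conlon~\cite{Conlon} showed that $1.001^{-n}\binom N2$ rounds suffice for infinitely many $n$. His strategy needs far more than $N$ vertices. On exactly $N$ vertices the best known result is due to Gonzalez, He and Zheng~\cite{GHZ}, who proved that Builder can save $\Omega(N\log N)$ edges. Theorem~\ref{thm:general} determines the exponent of the saving.

\begin{theorem}\label{thm:diag}
There is an absolute constant $K'$ such that, if $n$ is sufficiently large and $N=r(n,n)$, then
$$
\tilde r(n,n;N)\le\binom N2-N^2e^{-K'(\log\log N)^3}.
$$
In particular, $\binom N2-\tilde r(n,n;N)=N^{2-o(1)}$.
\end{theorem}

\subsection{The triangle game}\label{subsec:triangle}

Gonzalez, He and Zheng~\cite[Section 5]{GHZ} conjectured that when the red clique is a triangle, Builder can save a constant fraction of all edges. We confirm this conjecture.

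\begin{theorem}\label{thm:triangle}
There is an absolute constant $c>0$ such that, if $n\ge3$ and $N=r(3,n)$, then
$$
\tilde r(3,n;N)\le(1-c)\binom N2 .
$$
\end{theorem}

Here the blue certificates are too large for Theorem~\ref{thm:general} to be of use, and the proof is independent of that theorem. Builder postpones every edge which would close a red triangle, as was proposed in~\cite{GHZ}. Our contribution is to show that if only few edges are postponed, then a blue clique appears early.

The following table collects the three results.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||c||c|c c||}
\hline
Game & Previous saving & New saving & \\
\hline\hline
$k$-cover on $M$ variables & & $\lfloor Me^{-O(\log^3k)}\rfloor$ & (\ref{thm:general})\\
\hline
$K_n$ versus $K_n$, \ $N=r(n,n)$ & $\Omega(N\log N)$ \cite{GHZ} & $N^2e^{-O((\log\log N)^3)}$ & (\ref{thm:diag})\\
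\hline
$K_3$ versus $K_n$, \ $N=r(3,n)$ & $\Omega(N^2)$ conjectured \cite{GHZ} & $\Omega(N^2)$ & (\ref{thm:triangle})\\
\hline
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} contains our notation, the classical results we use, and a covering lemma of Sauer--Shelah type. In Section~\ref{sec:hard} we study the positions which are good for Painter and find a large set which they shatter. We prove Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorems~\ref{thm:diag} and~\ref{thm:triangle} in Section~\ref{sec:ramsey}. We close with several open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[N]=\{1,\ldots,N\}$. All logarithms are natural.

A \emph{restriction} is a vector $\alpha\in\{0,1,*\}^X$, which we identify with a partial assignment. Its set of \emph{free} variables is $\free(\alpha)=\alpha^{-1}(*)$, and its domain is $\dom(\alpha)=X\setminus\free(\alpha)$. We put $|\alpha|=|\dom(\alpha)|$. We write $\alpha\subseteq\beta$, and say that $\beta$ \emph{extends} or \emph{contains} $\alpha$, if $\beta$ agrees with $\alpha$ on $\dom(\alpha)$. Two restrictions are \emph{compatible} if they agree on the intersection of their domains, in which case their union is a restriction.

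Whenever a cover $\cC$ is given, we fix linear orders on $\cC$ and on $X$. We may thus speak of the first certificate with some property, and of the $a$th variable of a certificate.

\subsection{Probabilistic and Ramsey-theoretic tools}

We use one form of Chernoff's bound (see, e.g.,~\cite{AS}).

\begin{lemma}\label{lem:chernoff}
If $Z$ is a binomial random variable with mean $\mu$, then $\Pr(Z\le\mu/2)\le e^{-\mu/8}$.
\end{lemma}

The next three results, due to Erd\H os, Kim and Shearer respectively, are needed only in Section~\ref{sec:ramsey}.

\begin{theorem}[\cite{Erdos}]\label{thm:erdos}
For every $n\ge3$ we have $r(n,n)\ge2^{n/2}$.
\end{theorem}

\begin{theorem}[\cite{Kim}]\label{thm:kim}
There is a constant $c_0>0$ such that $r(3,n)\ge c_0n^2/\log n$ for all sufficiently large $n$.
\end{theorem}

\begin{theorem}[\cite{Shearer}]\label{thm:shearer}
Let $d\ge3$. A triangle-free graph with $w$ vertices and average degree at most $d$ has an independent set of size at least $w(\log d-1)/d$.
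\end{theorem}

\subsection{Shattering and boxes}

Let $V$ be a finite set and let $H\subseteq\{0,1,*\}^V$. We say that $H$ \emph{shatters} $U\subseteq V$ if each of the $3^{|U|}$ vectors in $\{0,1,*\}^U$ is the projection of a member of $H$. Note that $*$ is treated as an ordinary symbol. A \emph{box} is a product $\prod_{x\in V}\Lambda_x$, where every $\Lambda_x$ is a two-element subset of $\{0,1,*\}$.

A family which shatters no large set can be covered by few boxes. Bounds of this kind were proved by Alon, Hanneke, Holzman and Moran~\cite{AHHM} for partial binary vectors, and by Gao, Ma, Rong and Tran~\cite{GMRT} for larger alphabets. We include a proof of the version we need. It follows their idea of using the shattered sets as a potential.

\begin{lemma}\label{lem:boxes}
Let $|V|=T$ and let $1\le d\le T$ be an integer. If $H\subseteq\{0,1,*\}^V$ shatters no set of size $d$, then $H$ is covered by at most $\exp\left(3d\log^2(3eT/d)\right)$ boxes.
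\end{lemma}

\begin{proof}
For $G\subseteq H$ let $f(G)=\sum_U2^{-|U|}$, where the sum is over all sets $U$ shattered by $G$. Then $f(G)\ge1$ if $G$ is non-empty, and $f(H)\le\sum_{i\le d}\binom Ti\le(eT/d)^d$.

For $x\in V$ and a symbol $a$, let $G_{x,a}=\{h\in G:h(x)=a\}$. A set $U$ which is shattered by $G_{x,a}$ does not contain $x$ and is shattered by $G$. If $U$ is shattered by all three families $G_{x,a}$, then $G$ also shatters $U\cup\{x\}$. Since $3\cdot2^{-|U|}=2\left(2^{-|U|}+2^{-|U|-1}\right)$, it follows that
$$
f(G_{x,0})+f(G_{x,1})+f(G_{x,*})\le2f(G).
$$
For every non-empty $G$ and every $x$ we can therefore fix a symbol $a(G,x)$ with $f(G_{x,a(G,x)})\le\frac23f(G)$. Let $\Lambda(G)$ be the box which omits the symbol $a(G,x)$ in coordinate $x$, for every $x$.

Given $h\in H$, start with $G=H$. As long as there is a coordinate $x$ with $h(x)=a(G,x)$, replace $G$ by $G_{x,h(x)}$. The current family always contains $h$, so the number of steps is at most $\log f(H)/\log(3/2)\le3d\log(eT/d)$. When the procedure stops we have $h\in\Lambda(G)$. The final family $G$ is obtained from $H$ by prescribing at most
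$$
g=\min\{T,\lfloor3d\log(eT/d)\rfloor\}
$$
coordinates. As $d\le g\le T$, the number of such families is at most $3^g(eT/g)^g\le(3eT/d)^g$, and the lemma follows.
\end{proof}

\section{Hard restrictions}\label{sec:hard}

Throughout this section and the next, $\cC$ is a $k$-cover of $\{0,1\}^X$, where $|X|=M$, and
$$
s=M-D(\cC)
$$
is the saving. We assume that $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant.

For a restriction $\alpha$, let $D(\alpha)$ be the number of further rounds that the game lasts under optimal play, starting from the position $\alpha$. We call $\alpha$ \emph{hard} if
$$
D(\alpha)\ge|\free(\alpha)|-s.
$$
By the definition of $s$, the restriction in which all variables are free is hard.

\begin{observation}\label{obs:hard}
Let $\alpha$ be a hard restriction.
\begin{enumerate}
\item[(a)] For every $R\subseteq\free(\alpha)$ there is a hard extension of $\alpha$ whose set of free variables is $R$.
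\item[(b)] If $|\free(\alpha)|>s$, then $\alpha$ contains no certificate.
\end{enumerate}
\end{observation}

\begin{proof}
Builder may pick any free variable $x$ next, so $D(\alpha)\le1+\max_bD(\alpha\cup\{x=b\})$. Hence one of the two extensions of $\alpha$ to $x$ is hard, and repeating this gives (a). In (b) we have $D(\alpha)>0$, so the game has not ended.
\end{proof}

These are the only properties of hard restrictions that we use.

\subsection{Hard restrictions inside one assignment}

Our first lemma says that one full assignment can serve Painter for only few sets of free variables.

\begin{lemma}\label{lem:few}
For every $y\in\{0,1\}^X$ and every positive integer $\ell$ there is a family $\cF_y$ of at most $(2k)^\ell$ subsets of $X$, each of size $\ell$, with the following property. If $\alpha\subseteq y$ is hard and $|\free(\alpha)|\ge s+\ell$, then $\free(\alpha)$ contains a member of $\cF_y$.
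\end{lemma}

\begin{proof}
Given such an $\alpha$, put $\alpha_0=\alpha$ and $y_0=y$. For $1\le i\le\ell$, suppose that $\alpha_{i-1}\subseteq y_{i-1}$ is hard and has at least $s+\ell-i+1$ free variables. By Observation~\ref{obs:hard}(b), the first certificate contained in $y_{i-1}$ is not contained in $\alpha_{i-1}$. It therefore has a variable $x_i\in\free(\alpha_{i-1})$. Choose $b_i$ so that $\alpha_i=\alpha_{i-1}\cup\{x_i=b_i\}$ is hard, and obtain $y_i$ from $y_{i-1}$ by giving $x_i$ the value $b_i$.

The variables $x_1,\ldots,x_\ell$ are distinct elements of $\free(\alpha)$. They can be reconstructed from $y$ once we know, for every $i$, the bit $b_i$ and the position of $x_i$ in its certificate. Hence at most $(2k)^\ell$ sets $\{x_1,\ldots,x_\ell\}$ arise in this way.
\end{proof}

\subsection{A large shattered set}

\begin{proposition}\label{prop:shatter}
Let $\beta$ be a hard restriction, let $V=\free(\beta)$, and suppose that $T=|V|$ is divisible by $k^3$ and is at least $k^4(s+1)$. Then there is a set $U\subseteq V$ of size $T/k^3$ with the following property. For every $R\subseteq U$ and every $\xi\in\{0,1\}^{U\setminus R}$ there is a hard restriction $\alpha\supseteq\beta\cup\xi$ with $\free(\alpha)=R$.
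\end{proposition}

\begin{proof}
Let $H\subseteq\{0,1,*\}^V$ consist of the projections to $V$ of the hard extensions of $\beta$. It suffices to show that $H$ shatters a set $U$ of size $T/k^3$, because any free variables outside $U$ can then be assigned using Observation~\ref{obs:hard}(a). Suppose that there is no such set. By Lemma~\ref{lem:boxes}, $H$ is covered by at most $\exp\left(3Tk^{-3}\log^2(3ek^3)\right)$ boxes.

For every $R\subseteq V$ fix a hard extension $\alpha_R$ of $\beta$ with $\free(\alpha_R)=R$. Now let $R$ contain each element of $V$ independently with probability $p=1/(4k)$, and put $\ell=\lceil T/(16k)\rceil$. Since $s+\ell\le T/(8k)$, Lemma~\ref{lem:chernoff} gives $\Pr(|R|\ge s+\ell)\ge1/2$. We claim that every box $\Lambda=\prod_x\Lambda_x$ satisfies
\begin{equation}\label{eq:box}
\Pr\left(|R|\ge s+\ell\ \text{ and }\ \alpha_R|_V\in\Lambda\right)\le\exp\left(-\frac{T}{128k^2}\right).
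\end{equation}

Let $Y=\{x\in V:\Lambda_x=\{0,1\}\}$. Assume first that $|Y|\ge T/(32k)$. The event in~\eqref{eq:box} implies that $R\cap Y=\emptyset$, which has probability at most $e^{-p|Y|}$, as required.

Assume next that $|Y|<T/(32k)$. For $x\in V\setminus Y$ the list $\Lambda_x$ contains only one of the values $0$ and $1$. Hence there are $2^{|Y|}$ full assignments $y$ such that every extension of $\beta$ whose projection lies in $\Lambda$ is contained in one of them. By Lemma~\ref{lem:few}, the event in~\eqref{eq:box} implies that $R$ contains a member of $\cF_y$ for one of these $y$. Its probability is thus at most
$$
2^{|Y|}(2kp)^\ell=2^{|Y|-\ell}\le2^{-T/(32k)},
$$
which again gives~\eqref{eq:box}.

Summing~\eqref{eq:box} over the boxes which cover $H$, we obtain
$$
\frac12\le\exp\left(\frac{3T\log^2(3ek^3)}{k^3}-\frac{T}{128k^2}\right).
$$
This is false, as $k\ge k_0$ and $T\ge k^4$.
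\end{proof}

\section{General games}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. Put
$$
L=\lceil224\log^2k\rceil,\qquad t=k(s+1),\qquad v_j=t\,k^{6(L-j)}\quad(0\le j\le L).
$$
Our goal is to show that $M<v_0$. We therefore assume that $M\ge v_0$, and derive a contradiction.

\subsection{A random chain of hard restrictions}

We construct hard restrictions $\alpha_0\subseteq\alpha_1\subseteq\cdots\subseteq\alpha_L$ such that $V_j=\free(\alpha_j)$ has size $v_j$. Let $\alpha_0$ be a fixed hard restriction with $v_0$ free variables, which exists by Observation~\ref{obs:hard}(a). For $1\le j\le L$ proceed as follows.
\begin{enumerate}
\item Apply Proposition~\ref{prop:shatter} to $\alpha_{j-1}$, and let $U_j\subseteq V_{j-1}$ be the resulting set. It has size $k^3v_j$, and we choose it as a function of $\alpha_{j-1}$.
\item Pick $\xi_j\in\{0,1\}^{U_j}$ and a set $V_j\subseteq U_j$ of size $v_j$ uniformly at random, independently of each other, using fresh randomness.
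\item Let $\alpha_j$ be a hard extension of $\alpha_{j-1}$ which agrees with $\xi_j$ on $U_j\setminus V_j$ and has $\free(\alpha_j)=V_j$. We choose it as a function of $\alpha_{j-1}$, $V_j$ and $\xi_j|_{U_j\setminus V_j}$.
\end{enumerate}
The values of $\xi_j$ on $V_j$ are never used in the construction, which gives the following.

\begin{observation}\label{obs:unused}
Conditioned on $\alpha_0,\ldots,\alpha_L$, the vector $\xi_j|_{V_j}$ is uniformly distributed in $\{0,1\}^{V_j}$.
\end{observation}

Below $\alpha_L$ we follow a long branch of the canonical decision tree, as in the proof of the switching lemma. Put $\gamma_0=\alpha_L$. If $\gamma_{i-1}$ has more than $s$ free variables, let $C_i$ be the first certificate compatible with $\gamma_{i-1}$, and let
$$
B_i=\dom(C_i)\cap\free(\gamma_{i-1}).
$$
The certificate $C_i$ exists because $\cC$ is a cover, and $B_i\ne\emptyset$ by Observation~\ref{obs:hard}(b). Let $\gamma_i$ be a hard extension of $\gamma_{i-1}$ with domain $\dom(\gamma_{i-1})\cup B_i$, chosen by a fixed rule. The procedure stops after $q\le t$ steps. The sets $B_1,\ldots,B_q$ are disjoint subsets of $V_L$ of total size at least $t-s\ge t/2$.

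Let $P=\bigcup_{i=1}^q\dom(C_i)$, and note that $P\cap V_L=B_1\cup\cdots\cup B_q$. For $0\le j\le L$ define
$$
m_j=|P\cap V_j|\qquad\text{and}\qquad W_j=m_j+m_{j+1}+\cdots+m_L .
$$
These quantities are determined by $\alpha_0,\ldots,\alpha_L$, and they always satisfy
\begin{equation}\label{eq:range}
kt\ge m_0\ge m_1\ge\cdots\ge m_L\ge t/2 .
\end{equation}

\subsection{Comparing consecutive levels}

The next lemma is the heart of the proof. It shows that $P$ cannot reach deep into the chain unless it also has many variables in $V_{j-1}\setminus V_j$.

\begin{lemma}\label{lem:levels}
For every $1\le j\le L$ we have $\Ex\left[k^{W_j-7L(m_{j-1}-m_j)}\right]\le2e^t$.
\end{lemma}

The proof is an encoding argument in the spirit of Razborov's proof of the switching lemma~\cite{Razborov}. The decoder is told the values of the variables of $P$ in $V_{j-1}\setminus U_j$, over which we have no control. With a little more advice he finds every variable of $P\cap V_j$, together with the last level to which it survives. He may come across a wrong certificate on the way, but every such mistake reveals one more element of $V_j$.

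\begin{proof}
Fix $j$ and condition on $\alpha_0,\ldots,\alpha_{j-1}$; this determines $U_j$. A \emph{hint} is a restriction $E$ with $\dom(E)\subseteq V_{j-1}\setminus U_j$. For a hint $E$ let
$$
J_E=\alpha_{j-1}\cup E\cup\xi_j .
$$

An \emph{instruction} consists of a non-empty set $A\subseteq[k]$ together with a positive integer $\ell_a$ and a bit $b_a$ for every $a\in A$. To execute it on a restriction $J$, take the first certificate contained in $J$. Then, for every $a\in A$, \emph{name} the $a$th variable of this certificate \emph{with depth} $\ell_a$, and set its value in $J$ to $b_a$. A \emph{script} $\pi$ is a finite sequence of instructions, which are executed in order, and $w(\pi)$ denotes the sum of all depths appearing in it. The execution \emph{fails} if a required certificate or variable does not exist, or if some variable is named twice.

We say that $\pi$ is \emph{truthful for $E$} if its execution on $J_E$ does not fail, all its depths are at most $L-j+1$, and every variable named with depth $\ell$ lies in $V_{j+\ell-1}$.

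\begin{claim}\label{cl:unlikely}
For every fixed hint $E$ and script $\pi$, the probability that $\pi$ is truthful for $E$ is at most $k^{-3w(\pi)}$.
\end{claim}

\begin{proof}
Condition on $\xi_j$, which determines the execution. We may assume that it does not fail and that all depths are at most $L-j+1$. For $j\le i\le L$ let $Z_i$ be the set of variables named with depth at least $i-j+1$. Then $\sum_i|Z_i|=w(\pi)$, and if $\pi$ is truthful, then $Z_i\subseteq V_i$ for every $i$. Given $\xi_j$ and $\alpha_0,\ldots,\alpha_{i-1}$, the set $V_i$ is a uniformly random subset of $U_i$ of size $k^{-3}|U_i|$. It therefore contains $Z_i$ with probability at most $k^{-3|Z_i|}$. Multiplying these bounds proves the claim.
\end{proof}

Define $\zeta\in\{0,1\}^P$ to agree with $\alpha_L$ on $P\setminus V_L$ and with $C_i$ on $B_i$, for every $i$. Let $\cA$ be the event that $\xi_j$ agrees with $\zeta$ on $P\cap V_j$. By Observation~\ref{obs:unused},
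\begin{equation}\label{eq:agree}
\Pr(\cA\mid\alpha_0,\ldots,\alpha_L)=2^{-m_j}\ge2^{-W_j}.
\end{equation}
Let $E^*$ be the hint with domain $P\cap(V_{j-1}\setminus U_j)$ which agrees with $\alpha_L$. Note that $|E^*|\le m_{j-1}-m_j$.

\begin{claim}\label{cl:script}
If $\cA$ holds, then there is a script $\pi$ which is truthful for $E^*$ and has $w(\pi)\ge W_j$.
\end{claim}

\begin{proof}
For $x\in V_j$ let $\ell(x)$ be the number of indices $j\le i\le L$ with $x\in V_i$. Then $x\in V_{j+\ell(x)-1}$ and $\sum_{x\in P\cap V_j}\ell(x)=W_j$. Let $Q=V_j\setminus(V_L\cup P)$.

We write the script in $q$ stages and execute it as we go, starting from $J=J_{E^*}$. The domain of $J$ never changes, and it contains $P$. At the beginning of stage $i$ the following will hold.
\begin{enumerate}
\item[(i)] Every variable which is assigned different values by $J$ and by $\gamma_{i-1}$ lies in $Q$ and has not been named.
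\item[(ii)] $J$ agrees with $C_h$ on $B_h$, for every $h\ge i$.
\item[(iii)] The named variables outside $Q$ are precisely the variables of $C_1,\ldots,C_{i-1}$ which lie in $V_j$.
\end{enumerate}
These conditions hold for $i=1$. Indeed, every value which $J_{E^*}$ assigns outside $V_j$ agrees with $\alpha_L$, and on $P\cap V_j$ the restriction $J_{E^*}$ agrees with $\zeta$ because $\cA$ holds.

Consider stage $i$. Every variable of $C_i$ lies either in $B_i$ or in $P\cap\dom(\gamma_{i-1})$. Since $P\cap Q=\emptyset$, conditions (i) and (ii) give $C_i\subseteq J$. Let $C$ be the first certificate contained in $J$.

Suppose that $C\ne C_i$. Then $C$ precedes $C_i$, so it is not compatible with $\gamma_{i-1}$. Hence $J$ and $\gamma_{i-1}$ assign different values to some variable $x$ of $C$. By (i), $x$ is an unnamed element of $Q\subseteq V_j$. We append the instruction which names $x$ with depth $1$ and gives it the value $\gamma_{i-1}(x)$. This preserves (i)--(iii). Each such instruction names a new variable, so after finitely many of them the first certificate contained in $J$ is $C_i$.

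At that point we append the instruction which names every unnamed $x\in\dom(C_i)\cap V_j$ with depth $\ell(x)$, and gives it the value $\gamma_i(x)$. The set $B_i$ is disjoint from $Q$ and from the domains of $C_1,\ldots,C_{i-1}$. By (iii), the new instruction therefore names all of $B_i$; in particular it is non-empty. It changes $J$ only on $B_i$, where $J$ now agrees with $\gamma_i$. Thus (i)--(iii) hold for $i+1$, and the stage ends.

The resulting script is truthful for $E^*$, and it names every $x\in P\cap V_j$ with depth $\ell(x)$. Hence $w(\pi)\ge W_j$.
\end{proof}

Put $\theta=k^{-7L}$. Applying~\eqref{eq:agree}, then Claim~\ref{cl:script}, and then Claim~\ref{cl:unlikely}, we obtain
\begin{align*}
\Ex\left[k^{W_j}\theta^{\,m_{j-1}-m_j}\right]
&\le\Ex\left[\mathbf 1_{\cA}\,(2k)^{W_j}\theta^{|E^*|}\right]\\
&\le\sum_E\sum_\pi\theta^{|E|}(2k)^{w(\pi)}\Pr(\pi\text{ is truthful for }E)\\
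&\le\Big(\sum_E\theta^{|E|}\Big)\Big(\sum_\pi(2/k^2)^{w(\pi)}\Big).
\end{align*}
The sum over hints is at most $(1+2\theta)^{v_0}\le\exp(2tk^{-L})\le e^t$. In the sum over scripts, those which consist of a single instruction contribute
$$
\Big(1+2\sum_{\ell\ge1}(2/k^2)^\ell\Big)^k-1\le\left(1+8/k^2\right)^k-1\le\frac12 .
$$
The sum over all scripts is therefore at most $\sum_{i\ge0}2^{-i}=2$, and the lemma follows.
\end{proof}

\subsection{The number of levels}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:levels} and Markov's inequality, for every $j$ the inequality
$$
k^{W_j-7L(m_{j-1}-m_j)}\le e^{2t}
$$
fails with probability at most $2e^{-t}$. Since $t\ge k\ge k_0$ we have $2Le^{-t}<1$, so we may fix an outcome in which it holds for all $1\le j\le L$. We may assume that $k\ge e^8$, so that $e^{2t}\le k^{t/4}\le k^{W_j/2}$ by~\eqref{eq:range}. Writing $\rho=(14L)^{-1/2}$, we conclude that
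$$
m_{j-1}\ge m_j+\rho^2W_j\qquad\text{for every }1\le j\le L.
$$
We also have $W_{j-1}=W_j+m_{j-1}\ge W_j+m_j$. Together these give
$$
m_{j-1}+\rho W_{j-1}\ge(1+\rho)(m_j+\rho W_j).
$$
Iterating this inequality and using~\eqref{eq:range}, we obtain
$$
(L+2)kt\ge m_0+\rho W_0\ge(1+\rho)^L\cdot\frac t2\ge e^{\sqrt{L/56}}\cdot\frac t2\ge\frac{k^2t}{2},
$$
where the last step holds by the choice of $L$. This is impossible for $k\ge k_0$.

It follows that $M<v_0=(s+1)k^{6L+1}$. Since $k^{6L+1}\le e^{1400\log^3k}$ and $s$ is an integer, we get $s\ge\lfloor Me^{-1400\log^3k}\rfloor$. This proves the theorem for $k\ge k_0$. A $k$-cover with $2\le k<k_0$ is also a $k_0$-cover, so the remaining cases follow by increasing the constant.
\end{proof}

\section{Ramsey games}\label{sec:ramsey}

\subsection{The diagonal game}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Take one variable for each of the $M=\binom N2$ edges of $K_N$, with the two values standing for red and blue. Since $N=r(n,n)$, the monochromatic copies of $K_n$ form a $k$-cover $\cC$ with $k=\binom n2$, and $D(\cC)=\tilde r(n,n;N)$. By Theorem~\ref{thm:erdos} we have $k=O(\log^2N)$, and so $\log k=O(\log\log N)$. The result now follows from Theorem~\ref{thm:general}.
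\end{proof}

\subsection{The triangle game}

Throughout this subsection $N=r(3,n)$. Let $c_0$ be the constant from Theorem~\ref{thm:kim}, and put $\delta=c_0/5$ and $\tau=\lceil4/\delta\rceil$. In a graph whose vertices are integers, call a pair $\{x,y\}$ of distinct vertices \emph{closed} if $x$ and $y$ have a common neighbor which is smaller than both.

\begin{lemma}\label{lem:closed}
Let $n$ be sufficiently large, and let $G$ be a triangle-free graph on $[\lfloor N/2\rfloor]$ with no independent set of size $n$. Then $G$ has at least $N^2/(400\tau)$ closed pairs.
\end{lemma}

\begin{proof}
Suppose not. Let $S$ be the set of vertices which lie in at most $N/(20\tau)$ closed pairs. Fewer than $N/10$ vertices of $G$ lie outside $S$, so $w=|S|\ge N/4$. If the average degree of $G[S]$ were at most $\delta n$, then Theorems~\ref{thm:kim} and~\ref{thm:shearer} would give an independent set of size at least
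$$
\frac{c_0n^2}{4\log n}\cdot\frac{\log(\delta n)-1}{\delta n}=\left(\frac54-o(1)\right)n .
$$
Hence $G[S]$ has at least $\delta nw/2$ edges.

Pick $z_1,\ldots,z_\tau\in S$ independently and uniformly at random. Let $I$ consist of those $x\in S\setminus\{z_1,\ldots,z_\tau\}$ which satisfy both of the following conditions:
\begin{enumerate}
\item[(a)] there is an $i$ such that $x<z_i$ and $x$ is adjacent to $z_i$;
\item[(b)] none of the pairs $\{x,z_1\},\ldots,\{x,z_\tau\}$ is closed.
\end{enumerate}
The set $I$ is independent. Indeed, suppose that $x<y$ are adjacent vertices of $I$, and let $z_i$ be given by condition (a) for $x$. Then $y\ne z_i$, and $x$ is a common neighbor of $y$ and $z_i$ which is smaller than both. This contradicts condition (b) for $y$.

It remains to estimate the size of $I$. For $x\in S$ let $d^+(x)$ be the number of neighbors of $x$ in $S$ which are larger than $x$. Let $Z(x)$ consist of $x$, its neighbors, and the vertices which form a closed pair with $x$. Neighborhoods in $G$ are independent, so
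$$
|Z(x)|\le1+n+\frac{N}{20\tau}\le\frac{w}{2\tau},
$$
where we used that $n=o(N)$. As $G$ is triangle-free, no edge is a closed pair. Thus $x\in I$ whenever one of the $z_i$ is a larger neighbor of $x$ and all the others lie outside $Z(x)$. These $\tau$ events are disjoint, so
$$
\Pr(x\in I)\ge\tau\cdot\frac{d^+(x)}{w}\left(1-\frac1{2\tau}\right)^{\tau-1}\ge\frac{\tau\,d^+(x)}{2w}.
$$
The sum of $d^+(x)$ over $x\in S$ is the number of edges of $G[S]$. Therefore $\Ex|I|\ge\tau\delta n/4\ge n$, and $G$ has an independent set of size $n$, a contradiction.
\end{proof}

For bounded $n$ we need to save just one edge. We do so using the independent pairs of~\cite{GHZ}.

\begin{lemma}\label{lem:one}
For every $n\ge3$ we have $\tilde r(3,n;N)<\binom N2$.
\end{lemma}

\begin{proof}
Adding an isolated edge to a triangle-free graph shows that $N\ge r(3,n-1)+2$. Since $r(3,2)=3$, it follows that $N\ge2n-1\ge n+2$. Builder fixes two vertices $u$ and $v$, and draws the $N-2$ edges from $v$ to the other vertices except $u$. If these edges are all red, then she wins by drawing all edges among $n$ neighbors of $v$. If they are all blue, then she wins by drawing all edges among the $N-2$ neighbors of $v$. In both cases she does not draw $uv$.

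Otherwise there are a red edge $va$ and a blue edge $vb$, and so no monochromatic clique contains both $uv$ and $ab$. Builder draws all edges except for these two. Suppose that she has not yet won. If each of the two edges could be colored on its own without ending the game, then using both of these colors would give a coloring of $K_N$ with no red $K_3$ and no blue $K_n$. Hence one of the two edges ends the game whichever color it receives, and she draws only that one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
By Lemma~\ref{lem:one}, it suffices to consider sufficiently large $n$. Let $G$ denote the graph of red edges. Builder's strategy has two phases.

\medskip
\noindent\textbf{Phase I:} For $y=2,3,\ldots$, Builder considers the pairs $\{1,y\},\ldots,\{y-1,y\}$ in this order. She skips a pair if it is closed in the current graph $G$, and draws it otherwise. After all pairs inside $[y]$ have been considered, she checks whether $G$ has an independent set $I\subseteq[y]$ of size $n$. If so, she moves on to Phase II.

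\medskip
\noindent\textbf{Phase II:} Builder draws the skipped pairs inside $I$.

\medskip
If $z<x<y$, then $\{z,x\}$ and $\{z,y\}$ are both considered before $\{x,y\}$. So a pair considered in Phase I is skipped if and only if it is closed in the graph $G$ as it stands at the end of that phase. In particular this graph is triangle-free, and since $N=r(3,n)$, Phase I ends with some $y\le N$. If Painter colors an edge red in Phase II, then he completes a red triangle. Otherwise $I$ spans a blue $K_n$. Hence Builder wins.

If Phase I ends with $y\le\lfloor N/2\rfloor$, then she draws at most $\frac14\binom N2$ edges in total. Otherwise Lemma~\ref{lem:closed} applies to the graph induced on $[\lfloor N/2\rfloor]$ at the end of Phase I, and the number of edges she draws is at most
$$
\binom N2-\frac{N^2}{400\tau}+\binom n2 .
$$
Since $\tau$ is an absolute constant and $n=o(N)$, the theorem follows.
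\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

We have determined the order of magnitude of Builder's saving in the triangle game, and its exponent in the diagonal game. Several natural problems remain.

\medskip
\noindent\textbf{The dependence on the width.} Some lower bound on $M$ in terms of $k$ is needed for Builder to save anything at all. Arrange $k^2$ variables in a square. Take as certificates the all-zero rows, and all ways of choosing one entry equal to $1$ from every row. If Painter answers $0$ except at the last free entry of a row, then the game lasts $k^2$ rounds. Both this example and the formulas of~\cite{PI} are consistent with the following strengthening of Theorem~\ref{thm:general}.

\begin{conjecture}\label{conj:poly}
There is an absolute constant $K$ such that, for every $k\ge2$, every $k$-cover $\cC$ on $M$ variables satisfies $D(\cC)\le M-\lfloor M/k^K\rfloor$.
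\end{conjecture}

\noindent\textbf{A constant fraction in the diagonal game.} Conjecture~\ref{conj:poly} would improve the saving in Theorem~\ref{thm:diag} to $N^2/(\log N)^{O(1)}$. A constant fraction cannot be saved for all covers of growing width, so going further is likely to require specific properties of Ramsey colorings.

\begin{question}
Is there a constant $c>0$ such that $\tilde r(n,n;N)\le(1-c)\binom N2$ whenever $n\ge3$ and $N=r(n,n)$?
\end{question}

\noindent\textbf{More colors.} Theorem~\ref{thm:general} fails over large alphabets. If $M$ variables take values in $[M-1]$, then two of them are equal, so certificates of size $2$ suffice. Yet Painter can make the game last $M$ rounds by giving distinct answers for as long as possible. The essential use of the binary alphabet in our proof is in Proposition~\ref{prop:shatter}, where ruling out one value of a variable determines that variable.

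\begin{question}
Does the analogue of Theorem~\ref{thm:diag} hold for every fixed number of colors?
\end{question}

\noindent\textbf{Other off-diagonal games.} Let $m\ge4$ be fixed and let $N=r(m,n)$. Builder can postpone every pair whose common red neighborhood contains a red $K_{m-2}$. The proof of Lemma~\ref{lem:closed}, however, does not appear to extend to such pairs. It would be interesting to know whether she can still save $\Omega(N^2)$ edges, or at least $N^{2-o(1)}$.

\end{document}
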